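\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Subspace Designs]{Subspace Designs based on Radicals of Linear Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subspace design is a family of large subspaces of $\F_q^m$ whose intersections with any small subspace have small total dimension. Guruswami, Xing and Yuan stated an explicit construction over every finite field, losing a factor $\log_q m$ in the intersection bound. Their argument uses cyclotomic function fields and Riemann--Roch spaces, and its count of evaluation places has a gap.

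We give an elementary construction from monomials in $N$-th roots of linear polynomials. The analysis counts the zeros of one polynomial in one variable. For every fixed field and fixed relative codimension $\eps$, it proves their theorem in all dimensions, with the same intersection bound and a larger number of subspaces.

We do not obtain an absolute constant in their lower bound on the number of subspaces. Our constant depends on $q$, and for very small $\eps$ we must either give up a factor $1/\eps$ or halve the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Subspace designs were introduced by Guruswami and Xing~\cite{GX13} as a tool for list decoding. Forbes and Guruswami~\cite{FG15} later derived rank condensers and dimension expanders from them.

\begin{defn}
Subspaces $H_1,\dots,H_M$ of $\F_q^m$ form an $(s,L)$-strong subspace design if $\sum_{i=1}^M\dim(W\cap H_i)\le L$ for each subspace $W$ of dimension $s$.
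\end{defn}

For a fixed field, we call a design \emph{explicit} if a deterministic algorithm outputs bases of the $H_i$ in time $\mathrm{poly}(m,M)$.

Guruswami and Kopparty~\cite{GK16} built explicit designs of codimension $\eps m$ with $L=O(s/\eps)$ from folded Reed--Solomon codes, provided that $q>m$. Guruswami, Xing and Yuan~\cite[Theorem 1.2]{GXY18} stated the following version for all fields. (Our references to that paper are to its arXiv version.)

\medskip\noindent\textbf{Statement GXY.} \emph{Let $q$ be a prime power, $0<\eps<1$ and $1\le s\le\eps m/4$, and put $r=\lfloor\eps m/(2s)\rfloor$. One can explicitly construct $\Omega(q^r/\eps)$ subspaces of $\F_q^m$, of dimension at least $(1-\eps)m$, that form an $(s',2s'\lceil\log_q m\rceil/\eps)$-strong subspace design for every $s'\le s$.}
\medskip

The argument given there has a gap. It uses the cyclotomic function field of a primitive polynomial $p$ of degree $d$, where $m=q^d-1$. The proof of \cite[Theorem 4.2]{GXY18} takes every irreducible $R\in\F_q[x]$ of degree $r$ to split completely in this field. However, the places over a monic irreducible $R\ne p$ have degree $f\deg R$, where $f$ is the order of $R$ modulo $p$ \cite{Hay74}. Since $p$ divides $R^f-1$, this degree is at least $d$. The places over $p$ and $\infty$ have degrees $d$ and $1$. So for $1<r<d$ there is no place of degree $r$, and the construction produces no subspaces. This range includes the value $r\approx\log_q\log_q m$ needed for dimension expanders.

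More recent constructions over small fields address other parameters. Goyal, Guruswami and Hsieh~\cite{GGH26} avoid the logarithm, with codimension $\mathrm{poly}(s)q^{s^2}$. Guo, Raj, Shangguan and Zhang~\cite{GRSZ26} and Cohen, Doron and Goldgraber~\cite{CDG26} treat codimension $s$, where $L$ is of order at least $sm$ in their bounds. We know of no complete proof of Statement GXY.

\medskip\noindent{\bf Our construction.} We prove the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix a prime power $q$ and put $\lambda=1/(4q+4)$. There is $c_q>0$ with the following property. Let $0<\eps<1$, let $s,m$ be positive integers with $s\le\eps m/4$, and put $r=\lfloor\eps m/(2s)\rfloor$. Then there is an explicit family of
\[
M\ \ge\ c_q\max\bigl\{\,q^{(1+\lambda)r},\ q^{r/2}/\eps\,\bigr\}
\]
subspaces of $\F_q^m$, of dimension at least $(1-\eps)m$, that is an $(s',2s'\lceil\log_q m\rceil/\eps)$-strong subspace design for every $s'\le s$.
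\end{theorem}

The range of $s$ and $m$, the dimension of the subspaces and the intersection bound are exactly those of Statement GXY. The number of subspaces compares as follows.
\begin{itemize}
\item For fixed $q$ and $\eps$, the theorem implies Statement GXY and improves its exponent.
\item If $\eps\ge q^{-\lambda r}$, it gives $M\ge c_qq^r/\eps$, with a constant independent of $\eps$.
\item If $\eps<q^{-\lambda r}$, it falls short of $c_qq^r/\eps$. It gives $c_qq^{(1+\lambda)r}$ and $c_qq^{r/2}/\eps$ instead.
\end{itemize}
In particular, if the $\Omega$ in Statement GXY is read as hiding an absolute constant, then we do not prove that statement in full.

\medskip\noindent{\bf Application to dimension expanders over small fields.}
Theorem~\ref{thm:main} suffices for the application in \cite{GXY18}, over each fixed field.

\begin{cor}
Fix $q$. For large $n$ there are $O(\log n)$ explicit linear maps $A_i:\F_q^n\to\F_q^n$ such that $\dim\sum_iA_i(X)\ge\frac43\dim X$ whenever $\dim X\le b$, where $b=\Omega(n/\log\log n)$.
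\end{cor}

The reduction is that of \cite{FG15}. Take $m=2n$, $\eps=1/2$ and $s=2b$. If $b=\lfloor cn/\log\log n\rfloor$ with $c$ small enough, the theorem supplies $12\lceil\log_qm\rceil$ subspaces $H_i$. Choose $E_i:\F_q^{2n}\to\F_q^n$ with kernel $H_i$, and use the maps $v\mapsto E_i(v,0)$ and $v\mapsto E_i(0,v)$. By averaging, some $H_i$ meets $X\oplus X$ in dimension at most $\frac23\dim X$. For this $i$, the space $E_i(X\oplus X)$ has dimension at least $\frac43\dim X$. Monotone expanders give better parameters~\cite{DS11,BY13}.

\medskip\noindent{\bf Construction approach.}
To a message and a point $a$ we attach a cyclic word of length $N\approx m$. Its entries are combinations of monomials in the roots $(a-\beta)^{1/N}$, where $\beta$ runs over about $\log_qm$ fixed elements. A subspace of the design consists of the messages whose word vanishes on a prescribed arc or pair of arcs. The exponents of the monomials are chosen so that the Frobenius map \emph{reverses} the word. If $a$ has odd degree $k$, vanishing on a mirror-symmetric set then costs only $k$ linear conditions over $\F_q$ per position, however large the field containing the roots may be.

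Three ingredients come from earlier work. Bounding intersections by the multiple zeros of a determinant is the method of \cite{GK16}. Forming that determinant from an automorphism of a cyclic cover, at the cost of a logarithm, is the idea of \cite{GXY18}. Our choice of cover was suggested by the cyclotomic subfields of Quebbemann~\cite{Que88} and Guruswami~\cite{Gur10}, in which places defined over a smaller constant field split. The degree $(q^D+1)/(q+1)$ used below is that of the subfield in \cite{Gur10} for $\F_q\subset\F_{q^2}$. We have not seen mirror-symmetric evaluation sets used for this purpose.

Because the monomials are written down directly, the proof needs no Carlitz modules, integral bases, genus formulas, Riemann--Roch spaces or Weil bounds.

\medskip\noindent{\bf Organization.} Section~\ref{sec:2} defines the words and shows how Frobenius acts on them. Section~\ref{sec:3} constructs and analyzes the designs. Section~\ref{sec:4} chooses the parameters and proves Theorem~\ref{thm:main}.

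\section{Preliminaries on radicals}\label{sec:2}

Write $\Fb$ for the algebraic closure of $\F_q$, and put $\theta=q/(q+1)$. For $n\in\Z_N$, let $\langle n\rangle$ be its representative in $\{0,\dots,N-1\}$. An \emph{arc of length $t\le N$} is the image in $\Z_N$ of $t$ consecutive integers.

\begin{defn}
Let $N>1$ be odd and coprime to $q$. A \emph{frame of order $N$ and size $D$} is a set $B\subset\Fb$ of $D$ elements, closed under $\beta\mapsto\beta^q$, together with a map $e:B\to\Z_N$ whose values generate $\Z_N$ and satisfy
\begin{equation}\label{eq:frame}
e(\beta)=-q\,e(\beta^q)\qquad(\beta\in B).
\end{equation}
\end{defn}

Until Section~\ref{sec:4}, fix a frame and an element $\gamma\in\Fb^*$ of order $N$.

\medskip\noindent{\bf Background on Kummer extensions.}
Let $y_\beta$ be an $N$-th root of $x-\beta$ in an algebraic closure of $\Fb(x)$, and let $F$ be the field generated over $\Fb(x)$ by $y=(y_\beta)_{\beta\in B}$. A product $\prod_\beta(x-\beta)^{n_\beta}$ is an $N$-th power in $\Fb(x)$ only if $N$ divides every $n_\beta$. By Kummer theory \cite[Chapter VI, \S8]{Lang}, $F/\Fb(x)$ is therefore Galois of degree $N^D$, and every substitution $y_\beta\mapsto\gamma^{n_\beta}y_\beta$ defines an automorphism.

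\medskip\noindent{\bf Monomials and words.}
Take indeterminates $U=(U_\beta)_{\beta\in B}$. For $j,n\in\Z_N$ and $f\in\Fb^{\Z_N}$, define the polynomials
\[
\varphi_j=\prod_{\beta\in B}U_\beta^{\langle je(\beta)\rangle},\qquad
f[n]=\sum_{j\in\Z_N}f_j\,\gamma^{nj}\varphi_j .
\]
Rescaling the variables by roots of unity shifts the index $n$:
\begin{equation}\label{eq:shift}
f[n]\bigl((\gamma^{n_\beta}U_\beta)_\beta\bigr)=f\Bigl[n+\sum_\beta n_\beta e(\beta)\Bigr](U).
\end{equation}
By \eqref{eq:frame}, the integer $q\langle je(\beta^q)\rangle+\langle je(\beta)\rangle$ is a multiple of $N$. It is less than $(q+1)N$, so it is at most $qN$. Summing over $\beta$ gives
\begin{equation}\label{eq:deg}
\deg\varphi_j\le\theta DN .
\end{equation}

Our ambient space is the $\F_q$-vector space
\[
V=\{f\in\Fb^{\Z_N}:\ f_{-qj}=f_j^{\,q}\ \text{ for all }j\}.
\]

\begin{lemma}\label{lem:basis}
The space $V$ has an $\F_q$-basis that is also an $\Fb$-basis of $\Fb^{\Z_N}$. Hence $\dim V=N$, and $\F_q$-independent vectors of $V$ are independent over $\Fb$.
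\end{lemma}
\begin{proof}
On a cycle of $j\mapsto-qj$ of length $w$, the condition defining $V$ says that $f$ reads $(z,z^q,\dots,z^{q^{w-1}})$ with $z\in\F_{q^w}$. Take $z=1,\zeta,\dots,\zeta^{w-1}$, where $\zeta$ has degree $w$ over $\F_q$. These vectors form a Vandermonde matrix in the distinct conjugates of $\zeta$. Do this on each cycle.
\end{proof}

A \emph{point over} $a\in\Fb\setminus B$ is a vector $u\in\Fb^B$ with $u_\beta^N=a-\beta$ for all $\beta$. Define $\pi u$ by $(\pi u)_{\beta^q}=u_\beta^q$. This is a point over $a^q$.

\begin{lemma}\label{lem:mirror}
Let $u$ be a point over $a$. For all $f\in V$ and $n\in\Z_N$,
\begin{equation}\label{eq:frob}
f[n](u)^q=f[-n](\pi u).
\end{equation}
If $a$ has odd degree $k$ over $\F_q$, there is $c\in\Z_N$, depending only on $u$, such that
\begin{equation}\label{eq:mirror}
f[n](u)^{q^k}=f[c-n](u).
\end{equation}
\end{lemma}
\begin{proof}
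By \eqref{eq:frame} we have $\varphi_j(u)^q=\varphi_{-qj}(\pi u)$. Also $f_j^q=f_{-qj}$ and $(\gamma^{nj})^q=\gamma^{(-n)(-qj)}$. Summing over $j$ gives \eqref{eq:frob}. As $k$ is odd, $k$ applications give $f[n](u)^{q^k}=f[-n](\pi^ku)$. The points $\pi^ku$ and $u$ both lie over $a$, so their coordinates differ by powers of $\gamma$. Now apply \eqref{eq:shift}.
\end{proof}

\section{Construction of the designs}\label{sec:3}

\subsection{The determinant}
The following lemma contains the whole intersection estimate. The non-vanishing step in its proof is the classical Casoratian argument; compare \cite[Lemma 3.3]{GXY18}.

\begin{lemma}\label{lem:det}
Let $W\subseteq V$ have dimension $s\ge1$. Choose a point $u_a$ over each $a\in\Fb\setminus B$, and put
\[
\delta(a,n)=\dim\{f\in W:\ f[n](u_a)=\dots=f[n+s-1](u_a)=0\}.
\]
Then $\sum_{a\notin B}\sum_{n\in\Z_N}\delta(a,n)\le\theta DNs$.
\end{lemma}
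\begin{proof}
Take a basis $f^{(1)},\dots,f^{(s)}$ of $W$, and let
\[
\Delta_n=\det\bigl(f^{(l)}[n+i]\bigr)_{0\le i<s,\ 1\le l\le s}\in\Fb[U].
\]
By \eqref{eq:shift}, replacing one variable $U_\beta$ by $\gamma U_\beta$ permutes the $\Delta_n$. Their product is therefore a polynomial in the powers $U_\beta^N$. Substituting $x-\beta$ for $U_\beta^N$ in this product gives a polynomial $P\in\Fb[x]$, and $\deg P\le\theta DNs$ by \eqref{eq:deg}.

\emph{The polynomial $P$ is nonzero.} We have $P=\prod_n\Delta_n(y)$ in the field $F$. Consider the rows $\rho_n=(f^{(l)}[n](y))_l\in F^s$. The $N\times s$ matrix with these rows is the product
\[
(\gamma^{nj})_{n,j}\cdot\operatorname{diag}(\varphi_j(y))\cdot(f^{(l)}_j)_{j,l}.
\]
The first two factors are invertible, so it has rank $s$ by Lemma~\ref{lem:basis}. The values of $e$ generate $\Z_N$, so by \eqref{eq:shift} some automorphism $\sigma$ of $F$ satisfies $\sigma\rho_n=\rho_{n+1}$ for all $n$. Suppose that $\rho_i$ lies in the span of $\rho_0,\dots,\rho_{i-1}$ for some $i<s$. Then $\sigma$ maps this span into itself, so the span contains every row, contradicting the rank. Hence $\Delta_0(y)\ne0$, and $\Delta_n(y)=\sigma^n\Delta_0(y)\neq0$ for all $n$.

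\emph{The polynomial $P$ has many zeros.} Fix $a\notin B$. As $N$ is coprime to $q$, Hensel's lemma gives series $z_\beta\in\Fb[[x-a]]$ with $z_\beta^N=x-\beta$ and with constant terms forming the vector $u_a$. Then $P=\prod_n\Delta_n(z)$. For a given $n$, choose a basis of $W$ that begins with $\delta(a,n)$ vectors from the subspace defining $\delta(a,n)$. This changes $\Delta_n$ by a nonzero constant, and makes $\delta(a,n)$ columns of the matrix at $z$ divisible by $x-a$. Thus $a$ is a zero of $P$ of multiplicity at least $\sum_n\delta(a,n)$. Sum over $a$.
\end{proof}

\subsection{The subspaces}
Let $a\notin B$ have odd degree $k$, let $u$ be a point over $a$, and let $c$ be as in \eqref{eq:mirror}. Call $J\subseteq\Z_N$ \emph{symmetric} if $J=c-J$. For such a set, define
\[
H(u,J)=\{f\in V:\ f[n](u)=0\ \text{ for all }n\in J\}.
\]

\begin{lemma}\label{lem:codim}
The codimension of $H(u,J)$ in $V$ is at most $k|J|$.
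\end{lemma}
\begin{proof}
We use \eqref{eq:mirror}. If $n=c-n$, then $f[n](u)\in\F_{q^k}$, so its vanishing imposes at most $k$ conditions over $\F_q$. Otherwise $f[n](u)\in\F_{q^{2k}}$. Its vanishing then imposes at most $2k$ conditions and forces $f[c-n](u)=0$ as well.
\end{proof}

\subsection{Picking the arcs}
Since $N$ is odd, we can write $c=2h$ in $\Z_N$. Let $g\in\{1,2\}$ and $1\le t\le(N-1)/g$. We choose $m_g$ pairwise disjoint symmetric sets, each a disjoint union of $g$ arcs of length $t$, where
\[
m_1=1,\qquad m_2=\lfloor(N-1)/(2t)\rfloor .
\]
For $g=1$, take $h+\{n\in\Z:|2n|<t\}$ if $t$ is odd, and $h+\{n\in\Z:|2n-N|<t\}$ if $t$ is even. For $g=2$, take the sets $h\pm\{vt+1,\dots,vt+t\}$ for $0\le v<m_2$.

\begin{theorem}\label{thm:design}
Let $k$ be odd, and let $I_k$ be the number of monic irreducible polynomials of degree $k$ over $\F_q$ with no root in $B$. For $g$ and $t$ as above, there are $I_km_g$ subspaces of $V$, of codimension at most $gkt$, that form an
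\[
\Bigl(s',\ \frac{\theta DNs'}{gk(t-s'+1)}\Bigr)\text{-strong subspace design for every }s'\le t .
\]
\end{theorem}
\begin{proof}
For each of the $I_k$ polynomials, choose a root $a$ and a point $u$ over $a$. Take the subspaces $H(u,J)$ for the $m_g$ sets $J$ chosen above. Lemma~\ref{lem:codim} bounds their codimension.

Let $W\subseteq V$ have dimension $s'$. Apply Lemma~\ref{lem:det} using the point $\pi^iu$ over $a^{q^i}$, for $0\le i<k$. By \eqref{eq:frob}, each $f\in H(u,J)$ has $f[n](\pi^iu)=0$ for all $n\in(-1)^iJ$. This set contains at least $g(t-s'+1)$ arcs of length $s'$. So there are at least $gk(t-s'+1)$ pairs $(a^{q^i},n)$ with $n\in(-1)^iJ$ and
\[
\delta(a^{q^i},n)\ge\dim(W\cap H(u,J)).
\]
Different choices of $(u,J)$ give disjoint sets of pairs, and the bound follows.
\end{proof}

\section{Subspace designs in every dimension}\label{sec:4}

It remains to find a frame of order close to $m$ and of size close to $\log_qm$.

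\medskip\noindent{\bf Choosing the frame.}
The basic example has order $(q^D+1)/(q+1)$ with $D$ odd, and its set $B$ is a single Frobenius orbit. A second orbit of bounded size fills the gaps between these orders.

\begin{lemma}\label{lem:frame}
Fix $q$ and $0<\eta<1$. For all sufficiently large $m$ there is a frame with
\[
N\ge m,\qquad DN\le(1+\eta)\,m\log_qm,
\]
in which $B$ consists of one Frobenius orbit of odd size and one of even size.
\end{lemma}
\begin{proof}
Fix a prime $\ell$ not dividing $2q(q+1)$. The number $\log\ell/((\ell-1)\log q)$ is irrational, so its positive multiples are dense modulo $1$. Hence there is $A\ge1$ such that every interval $[z,(1+\eta/2)z]$ with $z>0$ contains a number $\ell^bq^{(\ell-1)i}$ with integers $0\le b\le A$ and $i$. Apply this to $z=(q+1)m/q$. For large $m$ we have $i\ge1$. Put
\[
D_1=1+(\ell-1)i,\qquad D_2=\ell^{A-1}(\ell-1),\qquad N_1=\frac{q^{D_1}+1}{q+1},\qquad N=\ell^bN_1 .
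\]
Then $D_1$ is odd and $D_2$ is even. The integer $N_1=1-q+\dots+q^{D_1-1}$ is odd and coprime to $q$, and so is $N$. Also $\ell\nmid N_1$, because $q^{D_1}+1\equiv q+1\pmod\ell$.

Let $\beta_1,\beta_2\in\Fb$ have degrees $D_1,D_2$ over $\F_q$, and let $B$ be the set of their conjugates. Define
\[
e(\beta_1^{q^v})=\ell^b(-q)^{-v},\qquad e(\beta_2^{q^v})=N_1(-q)^{-v}\qquad\text{in }\Z_N .
\]
This is well defined since $(-q)^{D_1}\equiv1\pmod{N_1}$ and $(-q)^{D_2}\equiv1\pmod{\ell^b}$. It satisfies \eqref{eq:frame}, and its values generate $\Z_N$ since $\gcd(\ell^b,N_1)=1$.

Finally, $m\le N\le(1+\eta/2)m+\ell^A$ and $D=D_1+D_2\le\log_qm+3+D_2$. Neither $\ell^A$ nor $D_2$ depends on $m$, so the bound on $DN$ holds for large $m$.
\end{proof}

\medskip\noindent{\bf Choosing the parameters.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eta=2\lambda=1/(2q+2)$, so that $\theta=1-2\eta$. Suppose first that $m$ is below the threshold of Lemma~\ref{lem:frame}. Then $r\le m$ and $1/\eps\le m$ are bounded in terms of $q$, and a single subspace suffices once $c_q$ is small enough. Otherwise, take the frame given by that lemma.

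Let $g\in\{1,2\}$. Since $r\ge2$, there is a largest positive odd $k$ with $gk\le(1+\eta)r$. Put $t=\lfloor\eps m/(gk)\rfloor$. We have $gks\le(1+\eta)\eps m/2\le\eps m$, so $t\ge s$. Also $gt\le\eps m<N$. Theorem~\ref{thm:design} therefore gives $M=I_km_g$ subspaces of codimension at most $\eps m$. Intersect them with a fixed $m$-dimensional subspace of $V$, identified with $\F_q^m$. The resulting subspaces have dimension at least $(1-\eps)m$, and they inherit the design property.

\emph{The intersection bound.} For $s'\le s$,
\[
gk(t-s'+1)>\eps m-gks\ge(1-\eta)\eps m/2 .
\]
So the bound of Theorem~\ref{thm:design} is at most
\[
\frac{(1-2\eta)(1+\eta)}{1-\eta}\cdot\frac{2s'\log_qm}{\eps}\ \le\ \frac{2s'\lceil\log_qm\rceil}{\eps}.
\]

\emph{The number of subspaces.} As $k$ is odd, the proper subfields of $\F_{q^k}$ that contain $\F_q$ have at most $\sum_{1\le j\le k/3}q^j\le q^k/2$ elements in all. Hence there are at least $q^k/(2k)$ monic irreducible polynomials of degree $k$, and there are at least two. At most one has a root in $B$, so $I_k\ge q^k/(4k)$.

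For $g=1$ we have $(1+\eta)r-2<k\le2r$, and
\[
M\ge\frac{q^{(1+2\lambda)r}}{8q^2r}\ge c_q\,q^{(1+\lambda)r}
\]
for a suitable $c_q$. For $g=2$ we have $k>r/2-2$. Since $m_2\ge1$, we also have $N\le2t(m_2+1)\le4tm_2$. Thus $m_2\ge N/(4t)\ge k/(2\eps)$, and
\[
M\ge\frac{q^k}{8\eps}\ge\frac{q^{r/2}}{8q^2\eps}.
\]
Use the value of $g$ that gives the larger of these two lower bounds.

\emph{Explicitness.} The integers $b$ and $i$ of Lemma~\ref{lem:frame} are found by direct search. Let $w\le N$ be the order of $q$ modulo $N$, and put $\nu=2wkD_1D_2=\mathrm{poly}(m)$. The field $\F_{q^\nu}$ contains $\gamma$, $B$, all elements of degree $k$, and the coordinates of all vectors in $V$. As it contains $\gamma$, its extension of degree $N$ contains all the points $u$ that we use.

Irreducible polynomials of a given degree can be constructed~\cite{Sho90}, and polynomials can be factored~\cite{Ber70}, deterministically in time polynomial in the characteristic, the degree and the logarithm of the field size. So we can build this extension and find $\gamma$, $B$, the basis of Lemma~\ref{lem:basis} and each $u$ in time $\mathrm{poly}(m)$. Comparing $\pi^ku$ with $u$ gives $c$. Listing the irreducible polynomials of degree $k$ takes time $q^k\mathrm{poly}(m)$, and $q^k\le4kM$. Each $H(u,J)$ is then the kernel of a known $\F_q$-linear map.
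\end{proof}

\begin{rmk}
For $m=(q^D+1)/(q+1)$ with $D\ge3$ odd, the first orbit alone is a frame of order $m$, and no threshold is needed. Here $\lceil\log_qm\rceil\ge D-1\ge2D/3$. Taking $g=2$ and $k$ the largest odd integer with $2k\le r$, the same computation gives at least $q^k/(8\eps)$ subspaces with intersection bound $3s'\lceil\log_qm\rceil/\eps$. These constants do not depend on $q$.
\end{rmk}

\end{document}
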